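\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Minimum codegree threshold for disjoint loose cycles in $k$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $k\ge3$ and let $n$ be sufficiently large. Let $F$ be any vertex-disjoint union of $k$-uniform loose cycles, of lengths $\ell_1,\dots,\ell_r\ge 3$, with at most $n$ vertices in total. We show that every $n$-vertex $k$-uniform hypergraph with minimum codegree at least $\sum_i\lceil \ell_i/2\rceil$ contains $F$. This is best possible for every $F$. The result extends the theorem of Gao and Han on $C_6^3$-factors and proves their conjecture on disjoint copies of $C_6^3$. It also removes the error term from the El-Zahar type theorem of Cheng, Rao, Wang and Zhao, and extends that theorem to all uniformities and to non-spanning $F$.
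\end{abstract}

\maketitle

\section{Introduction}

A classical question in graph theory asks which minimum degree forces vertex-disjoint cycles of prescribed lengths. Corr\'adi and Hajnal \cite{CoHa} proved that a graph with at least $3t$ vertices and minimum degree at least $2t$ has $t$ disjoint cycles. El-Zahar \cite{EZ} conjectured that a graph on $\ell_1+\dots+\ell_r$ vertices with minimum degree at least $\sum_i\lceil\ell_i/2\rceil$ has disjoint cycles of lengths $\ell_1,\dots,\ell_r$, and Abbasi \cite{Abbasi} proved this for large graphs. For non-spanning unions of even cycles in dense graphs, see \cite{BCY}.

We study the same question for hypergraphs. A \emph{$k$-uniform hypergraph}, or \emph{$k$-graph}, $H$ has a vertex set $V(H)$ and a family of $k$-subsets of $V(H)$ called edges. A vertex $v$ is a \emph{neighbor} of a $(k-1)$-set $S$ if $S\cup\{v\}$ is an edge. The \emph{minimum codegree} $\delta_{k-1}(H)$ is the smallest number of neighbors of a $(k-1)$-set. A \emph{$G$-factor} of $H$ is a collection of vertex-disjoint copies of $G$ covering $V(H)$.

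A \emph{loose path of length $\ell\ge1$} has edges $e_i=\{v_{i-1},v_i\}\cup Z_i$ for $i\in[\ell]$, where $v_0,\dots,v_\ell$ are distinct and $Z_1,\dots,Z_\ell$ are disjoint $(k-2)$-sets avoiding them. We call the $v_i$ \emph{joints}, the vertices $v_0,v_\ell$ \emph{ends}, and the vertices of the $Z_i$ \emph{private}. For $\ell\ge3$, identifying $v_0$ with $v_\ell$ gives the \emph{loose cycle of length $\ell$}. It is denoted by $C_s^k$, where $s=(k-1)\ell$ is its order.

The codegree threshold for loose Hamilton cycles was found asymptotically by K\"uhn and Osthus \cite{KO} for $k=3$, and by Keevash, K\"uhn, Mycroft and Osthus \cite{KKMO} and H\`an and Schacht \cite{HS} for all $k$. The exact value is due to Czygrinow and Molla \cite{CzMo} for $k=3$ and to Han and Zhao \cite{HZ} in general. R\"odl and Ruci\'nski \cite{RR} asked for the threshold for $C_s^3$-factors, and Mycroft \cite{My} determined the threshold for $C_s^k$-factors asymptotically. Gao and Han \cite{GH} proved the exact result for the loose triangle: if $n\in6\mathbb Z$ is large, then every $n$-vertex $3$-graph with $\delta_2(H)\ge n/3$ has a $C_6^3$-factor. For every fixed $s$, the exact threshold was obtained by Czygrinow \cite{Cz} for $k=3$ and by Gao, Han and Zhao \cite{GHZ} for $k\ge4$.

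For cycles of mixed lengths, the best result we know of is due to Cheng, Rao, Wang and Zhao \cite{CRWZ}. They showed that an $n$-vertex $3$-graph with $\delta_2(H)\ge(n+2q)/4+o(n)$ contains every spanning union of disjoint loose cycles of which $q$ have odd length. For non-spanning unions, Gao and Han \cite[Conjecture 6.1]{GH} conjectured that if $n\ge6t$ is large, then $\delta_2(H)\ge2t$ forces $t$ disjoint copies of $C_6^3$. We determine the exact threshold for every union of loose cycles, spanning or not, in every uniformity.

\begin{theorem}[Main result]\label{main}
For every $k\ge3$ there is $n_0$ such that the following holds for all $n\ge n_0$. Let $\ell_1,\dots,\ell_r\ge3$ be integers with $(k-1)(\ell_1+\dots+\ell_r)\le n$. If $H$ is an $n$-vertex $k$-graph with
\[
\delta_{k-1}(H)\ge\sum_{i=1}^r\left\lceil\frac{\ell_i}2\right\rceil,
\]
then $H$ contains vertex-disjoint loose cycles of lengths $\ell_1,\dots,\ell_r$.
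\end{theorem}

Note that $n_0$ depends only on $k$. The bound is sharp for every choice of $n$ and of the lengths. Indeed, let $\tau=\sum_i\lceil\ell_i/2\rceil$, fix a set $X$ of $\tau-1$ vertices, and take as edges all $k$-sets that meet $X$. The minimum codegree is $\tau-1$. A vertex lies in at most two edges of a loose cycle, so the required cycles would use at least $\tau$ vertices of $X$.

The theorem of Gao and Han is the case $k=3$, $\ell_1=\dots=\ell_r=3$, $n=6r$. Two other special cases are their conjecture and the exact form of the theorem in \cite{CRWZ}.

\begin{corollary}
Let $H$ be a $3$-graph on $n$ vertices, where $n$ is sufficiently large.
\begin{enumerate}[(i)]
\item If $n\ge6t$ and $\delta_2(H)\ge2t$, then $H$ contains $t$ vertex-disjoint copies of $C_6^3$.
\item If $\delta_2(H)\ge(n+2q)/4$, then $H$ contains every $n$-vertex union of vertex-disjoint loose cycles of which exactly $q$ have odd length.
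\end{enumerate}
\end{corollary}

When the codegree is linear in $n$, we follow the scheme of \cite{GH,GHZ}: an absorbing lemma in the sense of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS06}, an almost perfect tiling lemma, and an extremal case. The absorbing lemmas of \cite{GH,GHZ} apply when some short length occurs many times. Otherwise we absorb into long cycles, and we must ensure that each cycle grows by a prescribed amount. When the codegree is much smaller than $n$, the host may have $o(n^k)$ edges and this scheme does not apply. There we distinguish the vertices that are neighbors of many $(k-1)$-sets from the others, and for bounded codegree we use the canonical Ramsey theorem.

\section{Proof of Theorem \ref{main}}

Fix $k\ge3$. A \emph{system} is a vertex-disjoint union of loose cycles and loose paths. A \emph{cycle system} is a nonempty system all of whose components are cycles. For a system $G$, let $\tau(G)$ be the sum of $\lceil\ell/2\rceil$ over the lengths $\ell$ of its components. This is the smallest size of a vertex set meeting all edges of $G$ (see Fact \ref{fact:part}). If $F$ is a cycle system with $r$ components, $m$ edges and $\tau(F)=\tau$, then
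\begin{equation}\label{eq:basic}
2r\le\tau,\qquad 3\tau/2\le m\le2\tau,\qquad 3\tau\le|F|=(k-1)m\le2(k-1)\tau .
\end{equation}

We say that $H$ is \emph{$(\xi,\tau)$-extremal} if there are disjoint sets $A,B\subseteq V(H)$ such that
\begin{itemize}
\item[(E1)] $(1-\xi)\tau\le|A|\le\tau$;
\item[(E2)] every vertex of $A$ is a neighbor of at least $(1-\xi)\binom{|B|}{k-1}$ of the $(k-1)$-subsets of $B$;
\item[(E3)] $|B|\ge4k\tau$ or $A\cup B=V(H)$.
\end{itemize}
In the next four theorems, $F$ is a cycle system with $\tau(F)=\tau$, and $H$ is a $k$-graph on $n\ge|F|$ vertices with $\delta_{k-1}(H)\ge\tau$.

\begin{theorem}[Bounded case]\label{thm:B}
If $1/n\ll1/\tau,1/k$, then $H$ contains $F$.
\end{theorem}

\begin{theorem}[Sparse nonextremal case]\label{thm:S}
Let $1/\tau\ll1/K\ll\xi\ll1/k$ with $K\in\mathbb N$. If $n\ge K\tau$ and $H$ is not $(\xi,\tau)$-extremal, then $H$ contains $F$.
\end{theorem}

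\begin{theorem}[Dense nonextremal case]\label{thm:D}
Let $1/n\ll1/K,\xi,1/k$. If $n\le K\tau$ and $H$ is not $(\xi,\tau)$-extremal, then $H$ contains $F$.
\end{theorem}

\begin{theorem}[Extremal case]\label{thm:E}
Let $1/\tau\ll\xi\ll1/k$. If $H$ is $(\xi,\tau)$-extremal, then $H$ contains $F$.
\end{theorem}

To deduce Theorem \ref{main}, choose $1/n_0\ll1/\tau_0\ll1/K\ll\xi\ll1/k$. Theorem \ref{thm:B} covers the finitely many values $\tau<\tau_0$, and the other three theorems cover $\tau\ge\tau_0$.

Theorem \ref{thm:D} rests on the following two lemmas.

\begin{lemma}[Absorbing]\label{lem:abs}
Let $1/n\ll\alpha\ll\beta\ll1/k$. Let $F$ be a cycle system with $(1-\beta)n\le|F|\le n$, and let $H$ be an $n$-vertex $k$-graph with $\delta_{k-1}(H)\ge\tau(F)$. Then there are a system $F_0$, consisting of some components of $F$ and at most one subpath of another component, and a set $W\subseteq V(H)$ such that
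\begin{enumerate}[(i)]
\item $|W|\le\beta n$ and $|F_0|\ge|W|+\alpha n$;
\item for every $U\subseteq V(H)\setminus W$ of size $|F_0|-|W|$, there is an embedding of $F_0$ in $H[W\cup U]$;
\item if $F_0$ has a path component, then these embeddings map each of its ends to a vertex of $W$ that does not depend on $U$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Almost perfect tiling]\label{lem:til}
Let $1/n\ll1/L\ll\alpha\ll\gamma\ll\mu,1/k$ and $\mu n\le\tau\le n/2$. Let $H$ be an $n$-vertex $k$-graph with $\delta_{k-1}(H)\ge\tau-\gamma n$ in which every set of at least $n-\tau-\mu n$ vertices spans at least $\mu n^k$ edges. Then $H$ contains every system $G$ with $|G|\le(1-\alpha)n$ and $\tau(G)\le\tau$ whose components have length at most $L$.
\end{lemma}

We break long cycles into short paths and reconnect them afterwards. To \emph{cut} a system $G$ at a set $D$ of edges, delete these edges and then all isolated vertices. The result is a system $G'$ with $\tau(G')\le\tau(G)$. Every vertex of $G'$ lying in an edge of $D$ is an end of a path of $G'$.

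\begin{fact}\label{fact:cut}
Let $G$ be a system and let $H$ be a $k$-graph.
\begin{enumerate}[(i)]
\item For every integer $L\ge3$, one can cut $G$ at no more than $2e(G)/L$ edges so that all remaining components have length at most $L$.
\item Let $D\subseteq E(G)$ and $B,R\subseteq V(H)$. Suppose that $|B\setminus R|\ge|G|$ and that every $(k-1)$-subset of $B$ has at least $|D|$ neighbors in $R$. Let $\phi$ be an injection from a subset of $V(G)$ to $V(H)\setminus R$ that maps every edge outside $D$ to an edge. Suppose that every vertex of an edge of $D$ on which $\phi$ is defined is a joint and is mapped into $B$. Then $\phi$ extends to an embedding of $G$ whose new vertices lie in $B\cup R$.
\end{enumerate}
\end{fact}

\begin{proof}
For (i), in each component of length $\ell>L$ take the $\lceil\ell/L\rceil\le2\ell/L$ edges $e_i$ with $i\equiv1\pmod L$. For (ii), set aside one private vertex of each edge of $D$, and map all other unembedded vertices to unused vertices of $B\setminus R$. Each edge of $D$ now has $k-1$ vertices in $B$, and we complete these edges greedily with distinct vertices of $R$.
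\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Choose $1/n\ll1/L\ll\alpha\ll\beta\ll\mu\ll\xi,1/K,1/k$ and let $V=V(H)$. We first show that every set of at least $n-\tau-\mu n$ vertices spans at least $\mu n^k$ edges. Otherwise some set $B_0$ of exactly $n-\tau$ vertices spans at most $2\mu n^k$ edges. Let $A_0=V\setminus B_0$. Summing over the $(k-1)$-subsets $S$ of $B_0$, the codegree condition gives
\[
\sum_S|A_0\setminus N(S)|\le\sum_S|N(S)\cap B_0|\le2k\mu n^k .
\]
Let $A$ consist of the vertices of $A_0$ that lie in $N(S)$ for all but at most $\sqrt\mu\,n^{k-1}$ of these $S$. Then $|A_0\setminus A|\le2k\sqrt\mu\,n\le\xi\tau$. Put $B=V\setminus A$, so $|B|\ge2n/3$. Each vertex of $A$ is a neighbor of all but at most $(2k+1)\sqrt\mu\,n^{k-1}\le\xi\binom{|B|}{k-1}$ of the $(k-1)$-subsets of $B$. So $H$ is $(\xi,\tau)$-extremal, a contradiction.

If $|F|\ge(1-\beta)n$, take $F_0$ and $W$ from Lemma \ref{lem:abs}. Otherwise let both be empty. In either case
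\begin{equation}\label{eq:room}
|F|-|F_0|\le n-|W|-\alpha n .
\end{equation}
Let $F_1$ be the system formed by the edges of $F$ outside $F_0$, and let $T=V(F_0)\cap V(F_1)$. Then $T$ is empty or consists of the ends of the path of $F_0$. Let $\phi:T\to W$ be the map given by Lemma \ref{lem:abs}(iii).

Select each vertex of $V\setminus W$ independently with probability $\alpha/3$. By Chernoff's bound we obtain a set $R$ with $|R|\le\alpha n/2$ in which every $(k-1)$-set has at least $\alpha\mu n$ neighbors. By Fact \ref{fact:cut}(i), we can cut $F_1$ at a set $D$ of at most $2n/L+2\le\alpha\mu n$ edges, including those that meet $T$, so that the components of the resulting system $G$ have length at most $L$.

Let $H'=H-(W\cup R)$ and $n'=|H'|\ge(1-2\beta)n$. Then $\delta_{k-1}(H')\ge\tau-3\beta n'$ and $n'-\tau-\mu n'/2\ge n-\tau-\mu n$. Also $|G|\le(1-\alpha/2)n'$ by \eqref{eq:room}. So Lemma \ref{lem:til}, with $\alpha/2,3\beta,\mu/2$ in place of $\alpha,\gamma,\mu$, embeds $G$ in $H'$. Combine this embedding with $\phi$ and apply Fact \ref{fact:cut}(ii) to $F_1$ with $B=(V\setminus W)\cup\phi(T)$. We get an embedding of $F_1$ that extends $\phi$ and meets $W$ only in $\phi(T)$. It leaves at least $|F_0|-|W|$ vertices of $V\setminus W$ unused. If $F_0$ is nonempty, let $U$ consist of that many of them and embed $F_0$ in $H[W\cup U]$. This completes a copy of $F$.
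\end{proof}

We prove Lemma \ref{lem:abs} in Section 3 and Lemma \ref{lem:til} in Section 4. Section 5 contains the proofs of Theorems \ref{thm:B} and \ref{thm:S}, and Section 6 that of Theorem \ref{thm:E}.

\medskip
\noindent\textbf{Notations.}
We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, and $N(S)$ for the set of neighbors of a $(k-1)$-set $S$. A subpath of a loose path or cycle inherits its joints. A \emph{$2$-path} is a loose path of length two. A \emph{$k$-partition} of a $k$-graph is a partition of its vertices into $k$ classes, each of which meets every edge exactly once. Constants in a hierarchy $x\ll y\ll z$ are positive and are chosen from right to left, each sufficiently small in terms of those to its right.

\section{Proof of the Absorbing Lemma}

\subsection{Preliminaries and an outline of the proof}
If $F$ has linearly many cycles of one bounded length, we apply one of the following two results.

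\begin{lemma}[{\cite[Lemma 2.3]{GH}}]\label{lem:GH}
Let $1/n\ll\gamma'\ll\gamma\ll1$. Every $n$-vertex $3$-graph $H$ with $\delta_2(H)\ge(1/3-\gamma)n$ has a set $W$ of at most $\gamma n$ vertices such that $H[W\cup U]$ has a $C_6^3$-factor whenever $U\subseteq V(H)\setminus W$, $0\le|U|\le\gamma'n$ and $6$ divides $|U|$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 3.1]{GHZ}}]\label{lem:GHZ}
Let $Q$ be a complete $k$-partite $k$-graph such that the differences of its class sizes have greatest common divisor $1$. Let $1/n\ll\gamma'\ll\gamma\ll\rho,1/|Q|$. Every $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H)\ge\rho n$ has a set $W$ of at most $\gamma n$ vertices such that $H[W\cup U]$ has a $Q$-factor whenever $U\subseteq V(H)\setminus W$, $0\le|U|\le\gamma'n$ and $|Q|$ divides $|U|$.
\end{lemma}

Otherwise many vertices of $F$ lie in long cycles. We embed slightly shortened copies of some of these cycles through bundles of absorbers, and arrange that every bundle absorbs exactly one $(k-1)$-set, whatever $U$ is. The final lengths are then known in advance. The use of an auxiliary perfect matching to exhaust all absorbers is in the spirit of Montgomery's method \cite{Mont}.

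\subsection{Lemmas}

\begin{fact}\label{fact:part}
Let $P$ be a loose path or cycle of length $\ell$.
\begin{enumerate}[(i)]
\item If $\lceil\ell/2\rceil\le s\le\ell$, then some set of $s$ vertices contains no end and meets every edge exactly once.
\item $P$ has a $k$-partition whose first class has size $\lceil\ell/2\rceil$ and contains no end. All its classes have size at most $\ell$.
\item If $P$ is a cycle and $(k,\ell)\ne(3,3)$, then $P$ has a $k$-partition in which two class sizes differ by one.
\end{enumerate}
\end{fact}

\begin{proof}
For (i), let $a=\ell-s$. Take the $a$ joints $v_1,v_3,\dots,v_{2a-1}$ and one private vertex from each edge that misses them.

A coloring of the joints with colors from $[k]$ in which consecutive joints differ extends to a $k$-partition: give the private vertices of each edge the missing colors. If color $i$ appears on $a_i$ joints, none of them an end, then its class has size $\ell-a_i$. For (ii), use color $1$ on $v_1,v_3,\dots,v_{2\lfloor\ell/2\rfloor-1}$ and colors $2,3$ on the other joints. For (iii), use the pattern $(12)^{\ell/2-1}13$ if $\ell$ is even and $13(12)^{(\ell-3)/2}3$ if $\ell\ge5$ is odd. In both cases $a_1=a_2+1$. If $\ell=3$ and $k\ge4$, use $123$, so that $a_3=a_4+1$.
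\end{proof}

Fix a labeling of the $3k-2$ vertices of the loose path of length three. An \emph{absorber} for a $(k-1)$-set $S$ is a $(3k-2)$-tuple that forms a labeled copy $P$ of this path in $H-S$, such that $V(P)\cup S$ spans a loose path of length four with the same ends. Such absorbers go back to \cite{HS,BHS}.

\begin{lemma}\label{lem:count}
Let $\theta=(2k)^{-5}/2$. If $H$ has $n$ vertices, $n$ is large and $\delta_{k-1}(H)\ge n/(2k)$, then every $(k-1)$-set $S$ has at least $\theta n^{3k-2}$ absorbers.
\end{lemma}

\begin{proof}
Fix $s\in S$. Choose vertices $x_3,x_4$ and $(k-3)$-tuples $Y_1,Y_2,Y_3$ freely. Then choose $x_2,x_6,x_5,x_1,x_7$ in this order so that
\begin{gather*}
f=Y_2\cup\{s,x_4,x_2\},\qquad f'=(S\setminus\{s\})\cup\{x_4,x_6\},\qquad e_2=Y_2\cup\{x_3,x_4,x_5\},\\
e_1=Y_1\cup\{x_2,x_3,x_1\},\qquad e_3=Y_3\cup\{x_5,x_6,x_7\}
\end{gather*}
are edges. There are at least $(1-o(1))(2k)^{-5}n^{3k-2}$ choices in which all chosen vertices are distinct and outside $S$. For each of them, $e_1e_2e_3$ and $e_1ff'e_3$ are the required paths, with ends $x_1$ and $x_7$.
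\end{proof}

\subsection{Proof of Lemma \ref{lem:abs}}
By \eqref{eq:basic}, $\delta_{k-1}(H)\ge n/(2k)$. Fix an integer $g=g(k)$ with $(1-\theta)^g\le1/100$, and choose $\alpha\ll\nu\ll\beta$. Call a cycle \emph{long} if its length is at least $10g$, and \emph{short} otherwise.

\medskip\noindent\textbf{Case 1.} \emph{The long cycles of $F$ cover fewer than $\beta n$ vertices.}

Suppose first that the short cycles other than copies of $C_6^3$ cover at least $\beta n$ vertices. Then the copies of one such cycle $C$ cover at least $\beta n/(10g)$ vertices. By Fact \ref{fact:part}(iii), $C$ is a spanning subhypergraph of some $Q$ as in Lemma \ref{lem:GHZ}. Take $W$ from that lemma with $\rho=1/(2k)$ and $\gamma=\nu$.

Otherwise $k=3$ and the copies of $C=C_6^3$ cover at least $(1-3\beta)n$ vertices, so $\delta_2(H)\ge\tau(F)\ge(1/3-\beta)n$. Take $W$ from Lemma \ref{lem:GH} with $\gamma=\beta$.

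In both situations $F$ has at least $|W|/|C|+\lceil\alpha n\rceil$ components isomorphic to $C$. Let $F_0$ consist of exactly this many. Since $\alpha$ is small enough that $|C|\lceil\alpha n\rceil\le\gamma'n$, the conclusions hold.

\medskip\noindent\textbf{Case 2.} \emph{The long cycles of $F$ cover at least $\beta n$ vertices.}

A \emph{bundle} is a sequence of $g$ tuples from $V(H)^{3k-2}$. It \emph{absorbs} $S$ if one of its tuples is an absorber for $S$. Choose $h=2\lceil\nu n\rceil$ bundles independently and uniformly at random. By Lemma \ref{lem:count}, each of them fails to absorb a given $S$ with probability at most $1/100$. By Chernoff's bound, with probability $1-o(1)$ every $(k-1)$-set is absorbed by all but at most $h/50$ bundles. A given bundle repeats a vertex or meets another bundle with probability at most $(3kg)^2h/n\le1/100$. By Markov's inequality, with probability at least $9/10$ there are at most $h/10$ such bundles. Fix an outcome with both properties and discard these bundles.

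Choose disjoint $(k-1)$-sets $S_1,\dots,S_{h/2}$ that avoid all bundles. There are at most $h^2/100$ pairs formed by a bundle and a set $S_i$ that it does not absorb. So at most $h/25$ bundles absorb fewer than $h/4$ of the $S_i$, and we discard these too. Let $h'\ge4h/5$ be the number of remaining bundles.

Give a long cycle of length $\ell$ the capacity $\lfloor\ell/(10g)\rfloor\ge\ell/(20g)$. The total capacity is at least $\beta n/(20gk)\ge h'$. Assign the bundles to long cycles, filling each cycle to capacity before starting the next. Let $F_0$ consist of the cycles that receive bundles, except that the last of them is replaced by a subpath of length $6gj$, where $j$ is its number of bundles. Every component of $F_0$ with $j$ bundles has length between $6gj$ and $20gj$. In particular $|F_0|\le20gkh$.

Let $F_0^-$ be obtained from $F_0$ by decreasing the length of each component by its number of bundles. A component of $F_0^-$ with $j$ bundles has length at least $5gj$, so it has $gj$ vertex-disjoint subpaths of length three. For each tuple of its bundles that forms a loose path in $H$, map one of these subpaths onto that tuple. Every edge outside the mapped subpaths still has all its private vertices unembedded, and $|F_0|+kh\le\beta n<\delta_{k-1}(H)$. We may therefore extend the map greedily to an embedding of $F_0^-$ that avoids all the $S_i$, embedding one private vertex of each such edge last. Let $W$ be the union of its image and the sets $S_i$. Then $|W|\le\beta n$ and
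\[
|F_0|-|W|=(k-1)(h'-h/2)\ge\alpha n .
\]

Given $U$ as in (ii), split it into $(k-1)$-sets. Together with the $S_i$ this gives $h'$ sets. Join each of them to the bundles that absorb it. In the resulting balanced bipartite graph, sets have degree at least $h'-h/50$ and bundles have degree at least $h/4$. These bounds add up to at least $h'$, so Hall's theorem gives a perfect matching. Insert each set into an absorber of the bundle matched to it. The length of each component grows by exactly its number of bundles, and the ends of the path component do not move. This gives the required copy of $F_0$. \qed

\section{Almost perfect tiling}

\subsection{The Weak Regularity Lemma}
For disjoint nonempty vertex sets $V_1,\dots,V_k$, the \emph{density} $d(V_1,\dots,V_k)$ is the proportion of the tuples in $V_1\times\dots\times V_k$ that form edges. We call $(V_1,\dots,V_k)$ \emph{$\eps$-regular} if $|d(A_1,\dots,A_k)-d(V_1,\dots,V_k)|\le\eps$ whenever $A_i\subseteq V_i$ and $|A_i|\ge\eps|V_i|$ for all $i$. We use two standard results.

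\begin{theorem}[Weak Regularity Lemma, see \cite{Chung,HS}]\label{thm:reg}
For every $\eps>0$ there is $T_0$ such that every sufficiently large $n$-vertex $k$-graph has a vertex partition $V_0,V_1,\dots,V_t$ with $1/\eps\le t\le T_0$, $|V_0|\le\eps n$ and $|V_1|=\dots=|V_t|$, in which all but at most $\eps\binom tk$ of the $k$-sets of clusters $V_1,\dots,V_t$ are $\eps$-regular.
\end{theorem}

\begin{theorem}[Erd\H os \cite{Erdos}]\label{thm:erdos}
Let $j\ge2$ and $1/n\ll\zeta,1/s,1/j$. Every $j$-graph with at most $n$ vertices and at least $\zeta n^j$ edges contains a complete $j$-partite $j$-graph with classes of size $s$.
\end{theorem}

\subsection{The Proof of Lemma \ref{lem:til}}
We find a weighted fractional tiling of the cluster hypergraph by linear programming duality. Related fractional tilings appear in \cite{BHS,GHZ}, and related duality arguments in \cite{KM}.

Let $\sigma=\tau/n$ and $1/n\ll\eps\ll\alpha$, and apply Theorem \ref{thm:reg}. Let $\cR$ be the $k$-graph on $[t]$ whose edges correspond to the $\eps$-regular $k$-tuples of density at least $\gamma$. It has the following properties.
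\begin{itemize}
\item[(R1)] Every set of at least $\alpha t/2$ vertices contains a $(k-1)$-set with at least $(\sigma-3\gamma)t$ neighbors in $\cR$.
\item[(R2)] Every set of at least $(1-\sigma-\mu/2)t$ vertices contains an edge of $\cR$.
\end{itemize}
For (R1), note that at most $\sqrt\eps\,t^{k-1}$ of the $(k-1)$-subsets of $[t]$ lie in more than $\sqrt\eps\,t$ irregular $k$-sets. Hence the given set contains a $(k-1)$-set $I$ that does not. Averaging the codegree condition over the $(k-1)$-sets with one vertex in each cluster of $I$ gives
\[
(\sigma-\gamma)n\le|N_{\cR}(I)|\frac nt+\gamma n+\sqrt\eps\,n+(k-1)\frac nt+\eps n,
\]
and (R1) follows. For (R2), the corresponding clusters contain at least $(1-\sigma-\mu)n$ vertices, so they span at least $\mu n^k$ edges of $H$. At most $(\gamma+2\eps)n^k$ of these lie in a sparse or irregular tuple or meet a cluster twice.

We may assume that $G$ is nonempty. Put $x=\tau(G)/n$ and $y=(|G|-\tau(G))/((k-1)n)$, so that $0<x\le\sigma$ and $x+(k-1)y\le1-\alpha$. A \emph{rooted edge} $e$ is an edge of $\cR$ with one distinguished vertex. Let $\lambda(e,i)$ be $x$ if $i$ is the root of $e$, $y$ if $i$ is another vertex of $e$, and $0$ otherwise. We claim that there are weights $\omega(e)\ge0$ on the rooted edges with
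\begin{equation}\label{eq:LP}
\sum_e\omega(e)\lambda(e,i)\le1\quad\text{for all }i\in[t],\qquad\text{and}\qquad\sum_e\omega(e)\ge(1+\alpha/2)t .
\end{equation}
By duality it suffices to show that $\sum_iw_i\ge(1+\alpha/2)t$ whenever $w_1,\dots,w_t\ge0$ satisfy $\sum_i\lambda(e,i)w_i\ge1$ for all rooted edges $e$. Assume $w_1\le\dots\le w_t$, and let
\[
a=w_{\lceil\alpha t/2\rceil},\qquad b=w_{\lceil(1-\sigma-\mu/2)t\rceil},\qquad c=w_{\lceil(1-\sigma+4\gamma)t\rceil}.
\]
Then $a\le b\le c$ and
\begin{align}
\frac1t\sum_iw_i&\ge(1-\alpha/2)a+(\sigma+\mu/2)(b-a)+(\sigma-4\gamma)(c-b)\notag\\
&\ge(1-\alpha/2)a+\frac\mu2(b-a)+(\sigma-4\gamma)(c-a).\label{eq:sum}
\end{align}
By (R2), $(1-\alpha)b\ge1$. At most $(\sigma-4\gamma)t$ vertices have weight above $c$. So by (R1), some edge consists of $k-1$ vertices of weight at most $a$ and a vertex of weight at most $c$. Taking the latter as the root, we get
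\[
1\le xc+(k-1)ya\le\sigma(c-a)+(1-\alpha)a.
\]
Let $z=1-(1-\alpha)a$. The first term of \eqref{eq:sum} is at least $(1-z)(1+\alpha/2)$, which suffices if $z\le0$. If $z>0$, then $b-a\ge z$ and $c-a\ge z/\sigma$, so the other two terms add up to at least $z(\mu/2+1-4\gamma/\mu)\ge z(1+\alpha/2)$. This proves \eqref{eq:LP}.

Give each component of $G$ a $k$-partition as in Fact \ref{fact:part}(ii). Independently for each component, choose a rooted edge $e$ with probability proportional to $\omega(e)$. Assign the first class to the root, and assign the other classes to the other vertices of $e$ by a uniformly random bijection. By \eqref{eq:LP}, the expected number of vertices assigned to any $i\in[t]$ is at most $n/((1+\alpha/2)t)$. Its variance is at most $kLn$, since components have at most $kL$ vertices. By Chebyshev's inequality, there is an assignment in which every $i$ receives at most $(1-\alpha/4)n/t\le(1-\eps)|V_i|$ vertices.

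Now embed the components one at a time according to this assignment. At each step at least $\eps|V_i|$ vertices of each $V_i$ are unused, so the unused parts of the $k$ relevant clusters have density at least $\gamma-\eps$. By Theorem \ref{thm:erdos}, the edges across these parts contain a complete $k$-partite $k$-graph with a class of size $L$ in each part. The next component embeds there. \qed

\section{The Bounded and Sparse Cases}

\subsection{Proof of Theorem \ref{thm:B}}
A map $f$ on the $(k-1)$-subsets of an ordered set $B$ is \emph{canonical} if there is $I\subseteq[k-1]$ such that $f(S)=f(S')$ exactly when $S$ and $S'$ have the same $i$-th smallest element for every $i\in I$. Erd\H os and Rado \cite{ER} proved that, for every $b$, every map on the $(k-1)$-subsets of a sufficiently large ordered set is canonical on some subset of size $b$.

Order $V(H)$ and choose distinct neighbors $f_1(S),\dots,f_\tau(S)$ of every $(k-1)$-set $S$. Let $1/n\ll1/b\ll1/\tau,1/k$. Applying the Erd\H os--Rado theorem $\tau$ times, we find a $b$-set $B$ on which all $f_j$ are canonical. Say $f_1,\dots,f_d$ are nonconstant on $B$ and the others are constant. Let $A$ be the set of the $\tau-d$ constant values. Since $f_j(S)\notin S$, we have $A\cap B=\emptyset$. If $d=0$, Fact \ref{fact:part}(i) gives $\tau$ vertices of $F$ meeting each edge exactly once. Mapping them onto $A$ and the other vertices into $B$ embeds $F$. So assume $d\ge1$.

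For $S\subseteq B$, let $\Lambda(S)=\{f_1(S),\dots,f_d(S)\}$ be the \emph{list} of $S$. It is disjoint from $A$. We claim that there is a set $T\subseteq B$ of size $2k\tau$ such that
\begin{equation}\label{eq:clean}
\Lambda(S)\cap T=\emptyset\quad\text{and}\quad\Lambda(S)\cap\Lambda(S')=\emptyset\qquad\text{for all disjoint $(k-1)$-sets }S,S'\subseteq T.
\end{equation}
Indeed, for $j\le d$, the sets on which $f_j$ takes a given value have a common vertex. So for each $S$ there is a set of at most $d^2$ vertices that meets every $S'$ with $\Lambda(S)\cap\Lambda(S')\ne\emptyset$. Thus, given that a uniformly random $T$ contains $S$, the probability that $S$ violates \eqref{eq:clean} is $O_{k,\tau}(1/b)$. The expected number of violating sets $S\subseteq T$ is therefore less than one, which proves the claim.

Let $F^-$ be the $(k-1)$-graph obtained from $F$ by removing one private vertex from each edge. By \eqref{eq:clean}, it suffices to embed $F^-$ in $T$ and give each of its edges $S$ a vertex of $\Lambda(S)\cup A$, so that consecutive edges get different vertices and no vertex of $A$ is used twice.

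Embed $F^-$ so that each of its cycles $S_1\cdots S_\ell$ satisfies $\max S_i=\min S_{i+1}$ for $i\le\ell-2$. For such $i$, the sets $S_i$ and $S_{i+1}$ differ in every position, so $f_1(S_i)\ne f_1(S_{i+1})$. Give $S_i$ the vertex $f_1(S_i)$ for all $i<\ell$. If $d\ge3$, then $\Lambda(S_\ell)$ contains a suitable vertex for $S_\ell$. If $|A|\ge r$, we give the last edges of the $r$ cycles distinct vertices of $A$.

In the remaining case $2r\le\tau=d+|A|\le r+1$. So $r=1$, $\tau=d=2$, and $F$ is a cycle of length $\ell\in\{3,4\}$. Take a $(k-1)$-uniform loose path of length three in $T$. Its first and last lists are disjoint, so two of its consecutive edges have different lists. Extend these two edges to a new copy $S_1\cdots S_\ell$ of $F^-$ in $T$ in which they are $S_\ell$ and $S_1$. Give $S_1$ a vertex of $\Lambda(S_1)\setminus\Lambda(S_\ell)$. Then give each of $S_2,\dots,S_\ell$ in turn a vertex of its list different from the previous choice. \qed

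\subsection{Proof of Theorem \ref{thm:S}}
Choose $1/K\ll\eta\ll c\ll\xi$. Fix any set $B$ of $b=K\tau$ vertices, and let $M=\binom b{k-1}$. In this proof $S$ always denotes a $(k-1)$-subset of $B$. Note that a vertex set $Z$ meets at most $k|Z|M/b$ of the sets $S$. For each $S$ fix $\Lambda(S)\subseteq N(S)$ of size exactly $\tau$. For $v\in V(H)$ let
\[
p(v)=|\{S:v\in\Lambda(S)\}|/M,
\]
so that $\sum_vp(v)=\tau$. Let $U=\{v:p(v)\ge\eta\}$.

Suppose that $|U|\le(1+c)\tau$ and $\sum_{v\notin U}p(v)\le c\tau$. Then $|U|\ge(1-c)\tau$ and $\sum_{v\in U}(1-p(v))\le2c\tau$. So all but at most $2\sqrt c\,\tau$ vertices of $U$ satisfy $p(v)\ge1-\sqrt c$. Let $A$ consist of $\lceil(1-\xi)\tau\rceil$ such vertices. Since $|B\setminus A|\ge(K-1)\tau\ge4k\tau$ and $\sqrt c\,M\le\xi\binom{|B\setminus A|}{k-1}$, the sets $A$ and $B\setminus A$ show that $H$ is $(\xi,\tau)$-extremal, a contradiction. So one of the following cases holds.

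\medskip\noindent\textbf{Case 1.} $|U|>(1+c)\tau$.

Take $U'\subseteq U$ of size $\lceil(1+c)\tau\rceil$. Select each vertex of $H$ independently with probability $\eta^2$. Since $M\le(K\tau)^k$, Chernoff's bound gives a set $R$ with
\[
|R\cap U'|\le c\tau/2,\qquad|R\cap B|\le2\eta^2b,\qquad|\Lambda(S)\cap R|\ge\eta^2\tau/2\quad\text{for all }S.
\]
Cut $F$ at no more than $4\tau/K\le\eta^2\tau/2$ edges to get a system $G$ whose components have length at most $K$. Partition each component as in Fact \ref{fact:part}(ii). We embed the components one at a time, with the first class in $U'\setminus R$ and the other classes in $B\setminus(R\cup U')$.

At any step, let $U^*$ and $B^*$ be the unused parts of these two sets. Since $\tau(G)\le\tau$, we have $|U^*|\ge c\tau/2$. Also $|B\setminus B^*|\le2\eta^2b+(2k+2)\tau\le3\eta^2b$. So each vertex of $U^*$ is a neighbor of at least $(\eta-3k\eta^2)M\ge\eta M/2$ sets $S\subseteq B^*$. Thus at least $c\eta\tau M/4$ edges have one vertex in $U^*$ and the others in $B^*$. As $|U^*\cup B^*|\le2K\tau$ and $\tau$ is large, Theorem \ref{thm:erdos} finds among these edges a complete $k$-partite $k$-graph with classes of size $K$. Each of its edges meets $U^*$ exactly once, so one class lies in $U^*$ and the others lie in $B^*$. The next component embeds there.

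All ends of paths of $G$ are mapped into $B$, so Fact \ref{fact:cut}(ii) extends this embedding to $F$.

\medskip\noindent\textbf{Case 2.} $\sum_{v\notin U}p(v)>c\tau$.

Let $\cP$ be the set of pairs $(S,v)$ with $v\in\Lambda(S)\setminus U$, so $|\cP|>c\tau M$. Form $R$ by selecting each vertex independently with probability $3/4$. Let $\cP'$ consist of the pairs in $\cP$ for which $S\cup\{v\}$ avoids $R$. We have $\mathbb E|\cP'|=4^{-k}|\cP|$ and $|\cP'|\le|\cP|$, so $|\cP'|\ge4^{-k}|\cP|/2$ with probability at least $4^{-k}/2$. Put $c'=4^{-k}c/8$. Using also Chernoff's bound, we can fix $R$ with
\[
|\cP'|\ge4c'\tau M,\qquad|B\setminus R|\ge b/5\ge|F|,\qquad|\Lambda(S)\cap R|\ge2\tau/3\quad\text{for all }S.
\]
Cut $F$ as in Case 1, and also at one edge of each cycle that remains. By \eqref{eq:basic} this takes at most $4\tau/K+\tau/2\le2\tau/3$ edges. It leaves a union of paths of length at most $K$. We embed these paths one at a time in $H-R$, with all joints in $B$.

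Let $Z$ be the set of vertices used so far, so $|Z|\le2k\tau$. At most $2k\tau\eta M$ pairs $(S,v)\in\cP'$ have $v\in Z$, because $v\notin U$. At most $2k^2\tau M/K$ pairs have $S\cap Z\ne\emptyset$. Hence at least $2c'\tau M$ pairs of $\cP'$ avoid $Z$. Each $S$ occurs in at most $\tau$ of them, so at least $c'M$ sets $S$ occur in at least $c'\tau$ of them. By Theorem \ref{thm:erdos} with $j=k-1$, these sets contain a $(k-1)$-uniform loose path of the required length. Each of its edges has at least $c'\tau>2kK$ neighbors outside $R\cup Z$. Adding a new neighbor to each edge gives the next path.

Again Fact \ref{fact:cut}(ii) extends the embedding to $F$. \qed

\section{The Extremal Case}

As in the extremal arguments of \cite{CzMo,HZ,GH}, we first use a few short paths to make up for the shortfall of $|A|$ and to cover atypical vertices. The next lemma supplies the paths for the first task.

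\begin{lemma}\label{lem:two}
Let $d\ge1$, let $G$ be a $k$-graph, and let $B\subseteq V(G)$ with $|B|\ge50k^3d$. If every $(k-1)$-subset of $B$ has at least $d$ neighbors, then $G$ contains $d$ vertex-disjoint $2$-paths in which every edge has at least $k-1$ vertices in $B$.
\end{lemma}

\begin{proof}
Delete all edges with fewer than $k-1$ vertices in $B$. Call a vertex \emph{rich} if it is a neighbor of $2kd$ pairwise disjoint $(k-1)$-subsets of $B$. Let $Z$ be a largest set of at most $d$ rich vertices, and let $d'=d-|Z|$. It suffices to find $d'$ disjoint $2$-paths avoiding $Z$. Indeed, each vertex of $Z$ can then be made in turn the middle joint of a further $2$-path, since at most $(2k-1)(d-1)\le2kd-2$ other vertices must be avoided.

Suppose that a maximal family of disjoint $2$-paths avoiding $Z$ has fewer than $d'$ members, and let $W$ be its vertex set. Then $d'\ge1$, so $Z$ contains all rich vertices, and $|W|<2kd'$. Choose $4k^2d$ disjoint subsets of $B\setminus(Z\cup W)$, each of size $10k$. Suppose each of them contains a $(k-1)$-set with all its neighbors in $Z\cup W$. Each such $(k-1)$-set has at least $d'$ neighbors in $W$. So some vertex of $W$ is a neighbor of at least $4k^2dd'/|W|>2kd$ of them and is rich, a contradiction.

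Hence there is a $10k$-set $T\subseteq B\setminus(Z\cup W)$ in which every $(k-1)$-set $S$ has a neighbor $f(S)\notin Z\cup W$. Take a uniformly random $(k-1)$-uniform loose path $S_1S_2S_3$ in $T$. Given $S_i$, the probability that $f(S_i)$ is one of the other $2k-4$ vertices of the path is at most $(2k-4)/(9k+1)<1/3$. So we may fix a path that contains none of $f(S_1),f(S_2),f(S_3)$. Let $e_i=S_i\cup\{f(S_i)\}$. If $f(S_1)\ne f(S_2)$, then $e_1e_2$ is a $2$-path. If $f(S_2)\ne f(S_3)$, then $e_2e_3$ is one. Otherwise $e_1e_3$ is one. This contradicts maximality.
\end{proof}

The rest of $F$ will be embedded at random. The next lemma is a two-part version of the local lemma for random injections of Lu and Sz\'ekely \cite{LS}, and we include the usual switching proof.

Let $X,Y,A,B$ be disjoint finite sets with $|X|=|A|$ and $|Y|\le|B|$. Let $\phi$ be a uniformly random injection that maps $X$ to $A$ and $Y$ to $B$. A \emph{pattern} is the restriction of such an injection to a nonempty set of at most $k$ vertices. It \emph{involves} the vertices of its domain and of its image, and it \emph{occurs} if $\phi$ extends it.

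\begin{lemma}\label{lem:LLL}
Let $\cB$ be a set of patterns. Suppose that for every vertex $z$, the expected number of patterns of $\cB$ that involve $z$ and occur is at most $1/(8k)$. Then with positive probability no pattern of $\cB$ occurs.
\end{lemma}

\begin{proof}
By adding vertices to $Y$, we may assume that $|Y|=|B|$. Let $E_\pi$ be the event that $\pi$ occurs. For distinct patterns, write $\pi\sim\pi'$ if some vertex is involved in both. Fix $\pi\in\cB$ and a set of patterns that involve no vertex involved in $\pi$. Let $E$ be the event that none of these occurs. We claim that
\begin{equation}\label{eq:neg}
\mathbb P(E_\pi\cap E)\le\mathbb P(E_\pi)\,\mathbb P(E).
\end{equation}
Let $\pi'$ be any pattern with the same domain as $\pi$. Choose a permutation $g$ of $A\cup B$ that preserves $A$ and $B$, satisfies $g\circ\pi=\pi'$, and fixes every vertex outside the images of $\pi$ and $\pi'$. If $\phi\in E_\pi$ and $g(\phi(z))\ne\phi(z)$, then $z$ is in the domain of $\pi$ or $g(\phi(z))$ is in the image of $\pi$. So $\phi\mapsto g\circ\phi$ maps $E_\pi\cap E$ injectively into $E_{\pi'}\cap E$. Summing over $\pi'$ gives \eqref{eq:neg}.

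By the lopsided local lemma (\cite{ES}, see also \cite[Chapter 5]{AS}), it now suffices to find $x_\pi\in[0,1)$ with $\mathbb P(E_\pi)\le x_\pi\prod(1-x_{\pi'})$ for all $\pi\in\cB$, where the product is over $\pi'\in\cB$ with $\pi'\sim\pi$. Take $x_\pi=2\mathbb P(E_\pi)$. As $\pi$ involves at most $2k$ vertices, the product is at least $1-2k\cdot2/(8k)=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Let $A,B$ satisfy (E1)--(E3). Put $b=|B|$, $\rho=\xi^{1/3}$, $m=e(F)$ and $d=\tau-|A|\le\rho^3\tau$. By (E3) and \eqref{eq:basic}, $b\ge2\tau$.

A \emph{hole} is a non-edge with one vertex in $A$ and $k-1$ vertices in $B$. Call $v\in B$ \emph{typical} if it lies in at most $\rho|A|\binom{b-1}{k-2}$ holes, and let $B_0$ be the set of atypical vertices of $B$. By (E2) there are at most $\xi|A|\binom b{k-1}$ holes, so $|B_0|\le\rho^2b$.

Every $(k-1)$-set $S\subseteq B$ has at least $|A\setminus N(S)|$ neighbors outside $A$. Suppose that $A\cup B=V(H)$ and $v\in B_0$. Summing over the sets $S$ that contain $v$, we see that $v$ lies in at least $\frac{\rho|A|}{k-1}\binom{b-1}{k-2}$ edges of $H[B]$. Any other vertex lies in at most $\binom{b-1}{k-2}$ of these. So we have the following.

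\medskip
\noindent$(\dag)$ If $A\cup B=V(H)$, then each $v\in B_0$ lies in an edge of $H[B]$ that avoids any given set of at most $\rho\tau/(2k)$ other vertices.

\medskip\noindent\textbf{Slots.}
In each cycle of $F$ of length three, call one edge a \emph{slot}. In each cycle $e_1\cdots e_\ell$ with $\ell\ge4$, the slots are the $2$-paths $e_{4i-3}e_{4i-2}$ for $1\le i\le\lfloor\ell/4\rfloor$. The slots are vertex-disjoint, and there are at least $m/7$ of them.

Cutting a triangle at its slot leaves a $2$-path. Cutting a longer cycle at the edges of $j\ge1$ of its slots leaves $j$ paths of length at least two, of which at most one has odd length. Hence cutting $F$ at the edges of any $q$ slots leaves a system $F^*$ whose paths all have length at least two, with
\begin{equation}\label{eq:slots}
\tau(F^*)=\tau-q\qquad\text{and}\qquad e(F^*)\ge m-2q .
\end{equation}

\medskip\noindent\textbf{Embedding some slots.}
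We embed some slots disjointly in $H-A$, mapping their ends to typical vertices. If $d\ge1$, apply Lemma \ref{lem:two} to $H-A$ and $B\setminus B_0$. This is possible because $\delta_{k-1}(H-A)\ge d$ and $|B\setminus B_0|\ge\tau\ge50k^3d$. In the resulting $2$-paths, all but at most one vertex of each edge is typical. So each of these $2$-paths contains a slot of either kind with typical ends. We use them to embed $d$ slots, and release the vertices that are not needed.

If $b\ge4k\tau$, we embed no further slots. Otherwise $A\cup B=V(H)$ and $|B_0|\le4k\rho^2\tau$. In this case we take each uncovered $v\in B_0$ in turn and apply $(\dag)$ once or twice to embed a new slot through $v$. Here $v$ is a private vertex if the slot is an edge and the middle joint if it is a $2$-path, and all other vertices are typical and previously unused. This is possible because we never need to avoid more than $2k(d+|B_0|)+|B_0|\le\rho\tau/(2k)$ vertices.

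In both cases the number $q$ of embedded slots satisfies $d\le q\le5k\rho^2\tau<m/7$.

\medskip\noindent\textbf{Embedding the rest.}
Let $F^*$ be obtained by cutting $F$ at the edges of these $q$ slots, and let $T$ be the set of their $2q$ ends. Then $T$ is the set of ends of the paths of $F^*$, and every edge of $F^*$ contains at most one vertex of $T$. By \eqref{eq:basic} and \eqref{eq:slots},
\[
\tau(F^*)\le\tau-d=|A|\le\tau\le e(F^*).
\]
Applying Fact \ref{fact:part}(i) to each component, we get a set $X\subseteq V(F^*)\setminus T$ of size $|A|$ that meets every edge of $F^*$ exactly once. Let $Y=V(F^*)\setminus(X\cup T)$. Let $B'$ be the set of unused typical vertices, and let $b'=|B'|\ge b-\rho^2b-2kq\ge(1-\rho)b$. If $b\ge4k\tau$, then $b'\ge|F|\ge|Y|$. Otherwise $A\cup B'$ is the set of all unused vertices of $H$, and $b'\ge|Y|$ follows from $n\ge|F|$.

Extend the embedding of the slots by a uniformly random injection that maps $X$ to $A$ and $Y$ to $B'$. For each edge $e$ of $F^*$, put into $\cB$ all patterns with domain $e\setminus T$ under which $e$ becomes a hole. We check the hypothesis of Lemma \ref{lem:LLL}, using $\binom{b'}{k-1}\ge\frac12\binom b{k-1}$ and $\binom{b'}{k-2}\ge\frac12\binom{b-1}{k-2}$.

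If $e\cap T=\emptyset$, then the image of $e$ is uniformly distributed over $|A|\binom{b'}{k-1}$ sets. It is a hole with probability at most $2\xi$. It is a hole containing a given vertex $z$ with probability at most $2\xi/|A|$ if $z\in A$, and at most $2\rho(k-1)/b$ if $z\in B'$. Both of these bounds are at most $k\rho/\tau$.

If $e$ is one of the $2q$ edges that meet $T$, then its image is uniformly distributed over $|A|\binom{b'}{k-2}$ sets containing a fixed typical vertex. It is a hole with probability at most $2\rho$. It contains a given $z\in A\cup B'$ with probability at most $\max\{1/|A|,(k-2)/b'\}\le k/\tau$.

A vertex $z\in X\cup Y$ lies in at most two edges, so the expectation in Lemma \ref{lem:LLL} is at most $4\rho$. For $z\in A\cup B'$ it is at most $m\cdot k\rho/\tau+2q\cdot k/\tau\le3k\rho$. Both are less than $1/(8k)$. Hence some injection maps no edge of $F^*$ to a hole, and together with the slots it embeds $F$ in $H$.
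\end{proof}

\section{Concluding Remarks}

The case $r=1$ of Theorem \ref{main} is a pancyclicity statement. For $n\ge n_0(k)$, every $n$-vertex $k$-graph $H$ contains loose cycles of all lengths from $3$ to $\min\{2\delta_{k-1}(H),\lfloor n/(k-1)\rfloor\}$.

Arbitrary path components cannot be allowed in Theorem \ref{main}, since the codegree threshold for perfect matchings is close to $n/2$ \cite{RRS09}. For $k=3$ one also cannot allow cycles of length two, that is, two edges sharing two vertices: when $8\mid n$, the threshold for such a factor is $n/4+1$ \cite{CDN}. For $k\ge4$, factors of these two-edge cycles are treated in \cite{GHZ}. We have not considered mixing them with longer cycles.

Our $n_0$ is very large, because the proof uses regularity and the canonical Ramsey theorem. It would be interesting to know whether Theorem \ref{main} holds for all $n\ge(k-1)(\ell_1+\dots+\ell_r)$.

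\end{document}
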